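# Finite-Size Scaling of the Pattern Entropy at the Transition from Spiral Defect Chaos to Ideal Straight Rolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Rayleigh-Bénard patterns in cells of large aspect ratio $\Gamma$, we derive finite-size scaling laws for the pattern entropy $S$. This is the measure by which the transition from spiral defect chaos (SDC) to ideal straight rolls (ISR) has been likened to an equilibrium phase transition. For patterns composed of slowly varying rolls and short-range correlated chaos, we prove that $S=D\ln\Gamma+O(1)$. Here $D$ is the power-weighted mean of an integer that equals 0 for ISR, 1 for concentric rolls, and 2 for SDC. Coexisting states obey the entropy law of an ideal mixture. The standard deviation of $S$ grows as $\ln\Gamma$ when the phase fractions fluctuate, and is at most of order $\ln\Gamma/\sqrt n$ for $n$ independent subsystems. In a square cell the entropy falls by $2\ln\Gamma$ at the transition. In a circular cell, rolls that meet the wall at right angles and have no grain boundaries retain the leading entropy of SDC.

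PACS numbers: 47.54.+r, 47.20.Lz, 47.27.Te

Large systems driven far from equilibrium can remain disordered in space and time indefinitely, and it is tempting to regard such spatiotemporal chaos as a thermodynamic phase [1]. In equilibrium, a phase transition is identified by the way it sharpens as the system grows. In this Letter we derive this size dependence for the measure that has been used to follow the transition between chaos and order in Rayleigh-Bénard convection.

A fluid layer of depth $d$ heated from below convects when the reduced temperature difference $\epsilon$ is positive. At Prandtl numbers near one, a wide layer supports both ISR and SDC [2,3]. In a square cell of side $L=2\Gamma d$ with $\Gamma=50$, Cakmur *et al.* [4] found that a jump from below onset led to ISR for $\epsilon\lesssim0.53$ and to SDC for $\epsilon\gtrsim0.58$, with large competing patches in between. Near this range the mean of the pattern entropy [5] dropped and its fluctuations rose, much as at an equilibrium transition in a finite system. In circular cells, SDC gave way instead to curved, time-dependent rolls [3].

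Li *et al.* [6] subsequently found hysteresis in a model equation and concluded that the transition is first order. Lacking a theory of the entropy, they fitted it with power laws in $\epsilon$. The same measure was later applied to inclined layer convection [7]. To our knowledge its dependence on $\Gamma$ has not been derived, so the comparison with equilibrium has remained qualitative.

The laws below are theorems about patterns of a stated form. We do not derive that form from the Boussinesq equations, and we report no new data. The closest mathematical precedents are Rényi's dimension of a mixed distribution [8] and the estimates of Beurling-Helson type for the Fourier coefficients of $e^{i\lambda\Theta}$ [9].

We measure lengths in units of $L$ and take $\Gamma\ge2$. The image $u(x)$ occupies the unit square and is zero outside the fluid. Let $\hat u(k)$, $k\in2\pi\mathbb Z^2$, be its Fourier coefficients and $\|u\|$ its $L^2$ norm. The pattern entropy is

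$$S(u)=-\sum_k p_k\ln p_k,\qquad p_k=|\hat u(k)|^2/\|u\|^2. \tag{1}$$

Angular brackets denote an average over time or over runs.

Fix constants $K\ge1$ and $0<\alpha\le1$, independent of $\Gamma$. We assume that $\|u\|\ge1/K$ and that $u$ is a sum of at most $K$ real components. Each component $v$, continued periodically, satisfies

$$|v|\le K,\qquad \|v(\cdot+y)-v\|^2\le K(\Gamma|y|)^\alpha . \tag{2}$$

This allows structure on the scale $d$ as well as sharp edges.

Each component has a closed singular set $\Sigma$, which contains the edge of the square and collects the walls, fronts, grain boundaries, defect cores, and lines of degenerate curvature. If $\delta(x)$ is the distance to $\Sigma$, the region $\delta<t$ has area at most $Kt^\alpha$. Off $\Sigma$, the component vanishes except on a union $\Omega$ of connected pieces of the complement. On the disc of radius $\delta/2$ about any $x_0\in\Omega$, where $\delta=\delta(x_0)$, it differs by at most $K\delta^{-K}\Gamma^{-\alpha}$ from one of two model forms.

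For a *roll component of rank* $r$, the model is the slowly varying pattern $U(x,\Gamma\Theta(x))$ of phase dynamics [10]. The profile obeys $|U|\le K$ and is $2\pi$-periodic with zero mean in its second argument. Derivatives of $U$ and $\Theta$ through sixth order are at most $K\delta^{-K}$. The Hessian $H=\nabla\nabla\Theta$ has rank $r$, and its nonzero eigenvalues are at least $\delta^K/K$ in modulus. Straight rolls have $r=0$, concentric rolls have $r=1$, and rolls whose wavevector sweeps out an area have $r=2$. The phase is needed only locally, so dislocations and disclinations are allowed.

For a *chaotic component*, the model is a random field $\psi$ on the square that has zero mean and satisfies Eq. (2). Its second and fourth cumulants are bounded by $K(1+\Gamma\ell)^{-3}$, where $\ell$ is the largest separation of the points. We assign it rank 2. The field need not be Gaussian, and the domains and roll phases may depend on it in any way.

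Collecting components of equal rank, we write $u=u_0+u_1+u_2$ and define

$$w_r=\frac{\|u_r\|^2}{\sum_{r'}\|u_{r'}\|^2},\qquad D=w_1+2w_2 . \tag{3}$$

Our main result is that *every such pattern obeys*

$$S(u)=\sum_r w_r\,[\,S(u_r)-\ln w_r\,]+O(\Gamma^{-c}), \tag{4}$$

$$S(u)=D\ln\Gamma+O(1). \tag{5}$$

The errors are bounded in root mean square. Their constants, like the positive constants $B$, $C$, and $c$ used below, depend only on $K$ and $\alpha$. Equation (4) is the entropy law of an ideal mixture. Equation (5) shows that $S/\ln\Gamma$ is an intensive order parameter.

To prove these laws we count the modes occupied by each component. For $|\eta|<1/2$, let $\|v\|_\eta$ be the $\ell^p$ norm of $\hat v$ with $1/p=1/2+\eta$, so that $\|v\|_0=\|v\|$. For a given rank $r$ and $\eta>0$, put

$$N_\eta(v)=\max\{\Gamma^{-r\eta}\|v\|_\eta,\ \Gamma^{r\eta}\|v\|_{-\eta}\}.$$

This norm equals one when unit power is shared evenly by $\Gamma^r$ modes. Hölder's inequality gives

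$$\|v\|\le N_\eta(v),\qquad N_{\theta\eta}(v)\le\|v\|^{1-\theta}N_\eta(v)^\theta\quad(0<\theta<1). \tag{6}$$

Since $S$ lies between the Rényi entropies of orders above and below one,

$$|S(v)-r\ln\Gamma|\le\eta^{-1}\ln\,[N_\eta(v)/\|v\|]. \tag{7}$$

Averaging Eq. (2) over $|y|\le1/R$ shows that the power in $|k|\ge R$ is at most $C(\Gamma/R)^\alpha$. Hölder's inequality on $|k|<\Gamma$ and on successive octaves then yields

$$\|v\|_\eta\le C\Gamma^{2\eta},\qquad 0\le\eta\le\eta_0\equiv\alpha/8 . \tag{8}$$

Splitting the modes at $|\hat v|=\Gamma^{-B}$ with $B$ large, and using Eq. (8) for the smaller ones, we also obtain

$$\sum_k|\hat v|^2\,\bigl|\ln|\hat v|\bigr|^m\le C\,(\|v\|^2\ln^m\Gamma+\Gamma^{-2}),\qquad m=1,2. \tag{9}$$

The central estimate is that, for some $\eta>0$ depending only on $K$ and $\alpha$, every component satisfies

$$N_\eta(v)\le C(1+Z), \tag{10}$$

where $Z$ is a random variable with $\langle Z^4\rangle\le C$. We establish it first on small squares.

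Let $Q$ be a square of side $h$, centered in $\Omega$ at distance at least $\delta$ from $\Sigma$. Take $h$ comparable to a fixed high power of $\delta$, so that the concentric square $5Q$ lies in the model disc. For rolls with $r\ge1$, we also arrange that $H$ varies over $5Q$ by less than one eighth of its smallest nonzero eigenvalue at the center. Let $\chi$ be a smooth bump supported in $Q$ and scaled to its size. In this part of the proof, $a\lesssim a'$ means $a\le C\delta^{-B}a'$.

For rolls, expand $U$ in harmonics. The amplitude of the $m$th harmonic has $C^3$ norm $\lesssim m^{-2}$. It therefore suffices to consider $f=be^{i\lambda\Theta}$, with $\lambda=|m|\Gamma$ and $b$ supported in $Q$ with $C^3$ norm $\lesssim1$, and to show that

$$\sup_k|\hat f|\lesssim\lambda^{-r/2},\qquad \|f\|_{1/4}\lesssim\lambda^{r/4}. \tag{11}$$

The first bound implies $\|f\|_{-1/4}\lesssim\lambda^{-r/4}$, and summing over $m$ then gives $N_{1/4}(\chi U)\lesssim1$. For the second bound we use

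$$\|f\|_{1/4}\le\Bigl(\sum_k\omega|\hat f|^2\Bigr)^{1/2}\Bigl(\sum_k\omega^{-2}\Bigr)^{1/4},$$

with a weight $\omega(k)$ that makes the first sum $\lesssim1$ and the second $\lesssim\lambda^r$.

If $r=0$, the first bound is trivial. The gradient of $\Theta$ is constant, and $\omega=1+|k-\lambda\nabla\Theta|^2$ has the required properties.

If $r=2$, we take $\omega=1+|k|^2/\lambda^2$, which suffices because $\|\nabla f\|\lesssim\lambda$. For the first bound,

$$|\hat f(k)|^2\le\int dy\,\Bigl|\int dx\;b(x+y)\,b^*(x)\,e^{i\lambda[\Theta(x+y)-\Theta(x)]}\Bigr| .$$

The function $[\Theta(x+y)-\Theta(x)]/|y|$ has $x$-gradient $\gtrsim1$ in modulus, and its derivatives through fourth order are $\lesssim1$. After three integrations by parts the inner integral is $\lesssim(1+\lambda|y|)^{-3}$. Hence $|\hat f|^2\lesssim\lambda^{-2}$.

If $r=1$, label the axes so that $|\Theta_{11}|\ge|\Theta_{22}|$ at the center, where subscripts denote derivatives. Then $|\Theta_{11}|\gtrsim1$ and $|\Theta_{12}|\le2|\Theta_{11}|$ on $5Q$. Van der Corput's lemma [11] in the variable $x_1$ gives the first bound.

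For the second, note that each level curve of $\Theta_1$ through $Q$ reaches the horizontal center line within $3Q$. Along it $\Theta_2$ is constant, because $\det H=0$. Thus $\Theta_2=g(\Theta_1)$ on $Q$, where $g$ is read off on the center line. We may cut $g$ off so that its $C^3$ norm and the length of its support are $\lesssim1$. Then $g(\zeta)=\int\tilde g(s)e^{is\zeta}ds$ with $\int|\tilde g|(1+s^2)\,ds\lesssim1$. With $e_1$ the unit vector along $x_1$,

$$\|f(\cdot+se_1/\lambda)-e^{is\Theta_1}f\|\lesssim(|s|+s^2)/\lambda .$$

This follows from Taylor's theorem for $|s|\le\lambda h$ and is trivial otherwise. Integrating against $\tilde g$ shows that $\lambda g(-i\partial_1/\lambda)f$ differs from $\lambda\Theta_2f$ by $\lesssim1$ in norm. The same is true of $-i\partial_2f$. We may therefore take

$$\omega=1+(k_1/\lambda)^2+[k_2-\lambda g(k_1/\lambda)]^2 .$$

Summing first over $k_2$ gives $\sum\omega^{-2}\le C\sum_{k_1}[1+(k_1/\lambda)^2]^{-3/2}\le C\lambda$. This proves Eq. (11).

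For chaos, Eq. (8) gives $\|\chi\psi\|_{\eta_0}\lesssim\Gamma^{2\eta_0}$. By Parseval's identity, $\|\chi\psi\|_{-1/4}^4$ is the integral of the squared autocorrelation of $\chi\psi$. Therefore

$$\langle\|\chi\psi\|_{-1/4}^4\rangle\le\int dx\,dx'\,dy\,\bigl|\langle\psi(x+y)\psi(x)\psi(x'+y)\psi(x')\rangle\bigr|\le C\Gamma^{-2}.$$

Indeed, each of the three pairings and the fourth cumulant is bounded by $C(1+\Gamma|z|)^{-3}$, with $z$ equal to $y$, $x-x'$, or $x+y-x'$.

For every dyadic $h$, fix a partition of unity $\{\chi_Q\}$ consisting of translates of one bump. Set

$$Z=\Gamma^{1/2}\sum_h h^3\sum_Q\|\chi_Q\psi\|_{-1/4},$$

summed also over the chaotic fields if there are several. There are $O(h^{-2})$ squares at each level, so Minkowski's inequality gives $\langle Z^4\rangle\le C$. Moreover $N_{\eta_0}(\chi_Q\psi)\lesssim1+Z$ for all $Q$ at once. This is why the domains may depend on $\psi$.

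We now assemble the squares. For $\delta_j=2^{-j}$, let $v_j$ be the sum of $\chi_Q$ times the local model, taken over the squares of the corresponding size centered in $\Omega$ at distance at least $\delta_j$ from $\Sigma$. Set $v_0=0$. Separating the region within $2\delta_j$ of $\Sigma$ gives

$$\|v-v_j\|\le C\delta_j^{\alpha/2}+C\delta_j^{-K}\Gamma^{-\alpha}.$$

Let $J$ be the last index with $\delta_J^{K+\alpha/2}\ge\Gamma^{-\alpha}$, and redefine $v_{J+1}=v$. For $0\le j\le J$,

$$\|v_{j+1}-v_j\|\le C\delta_j^{\alpha/2},\qquad N_{\eta_0}(v_{j+1}-v_j)\le C\delta_j^{-B}(1+Z).$$

The second inequality follows from the local estimates, since the number of squares is at most a power of $1/\delta_j$. At $j=J$ we also use $N_{\eta_0}(v)\le C\Gamma^{2\eta_0}$, which follows from Eq. (8), and the fact that $\Gamma$ is at most a power of $1/\delta_{J+1}$. Choose $\theta$ with $(1-\theta)\alpha/2>\theta B$ and put $\eta=\theta\eta_0$. By Eq. (6) the norms $N_\eta$ of the differences are bounded by a convergent geometric series. This proves Eq. (10) for $v$ and for every $v_j$.

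Since $N_\eta$ is a norm, Eq. (10) holds for each $u_r$. As $w_r\le C\|u_r\|^2$, Eq. (7) gives

$$w_r\,|S(u_r)-r\ln\Gamma|\le C\ln(2+Z). \tag{12}$$

It remains to show that different ranks do not interfere. Put $\varphi(z)=-|z|^2\ln|z|^2$ and $E(v)=\sum_k\varphi(\hat v)$, so that $S(v)=E(v)/\|v\|^2+\ln\|v\|^2$. For bounded $z,z'$ and fixed $0<\kappa<1$,

$$|\varphi(z+z')-\varphi(z)-\varphi(z')|\le C|zz'|^{1-\kappa}.$$

To see this, take $|z'|\le|z|$ and use $|\nabla\varphi(z)|\le C|z|^{1-\kappa}$ and $|\varphi(z')|\le C|z'|^{2-2\kappa}$. Choosing $1/(1-\kappa)=1+\eta/4$, we find for $r<r'$ that

$$\sum_k|\hat u_r\hat u_{r'}|^{1-\kappa}\le\bigl(\|u_r\|_\eta\,\|u_{r'}\|_{-3\eta/4}\bigr)^{1-\kappa}\le C(1+Z)^2\,\Gamma^{-(1-\kappa)\eta/2}.$$

Both $E$ and the squared norm are thus additive over the ranks, up to an error of this size. Since $|E(u_r)|\le C\ln\Gamma$ by Eq. (9), Eq. (4) follows. Equations (4) and (12) give Eq. (5).

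The constant term for SDC can also be found. Suppose that $u_2$ is a single chaotic component with $\psi(x)=\Psi(\Gamma x)$, where $\Psi$ is a fixed homogeneous field whose cumulants of all orders are integrable. Let $\Phi(q)$ be its spectral density, normalized by $\int\Phi\,d^2q/(2\pi)^2=1$, and define

$$s_c=\gamma_E-1-\int\frac{d^2q}{(2\pi)^2}\,\Phi\ln\Phi ,$$

where $\gamma_E$ is Euler's constant. *When SDC carrying a fraction $w$ of the power coexists with straight rolls,*

$$S=w\,(2\ln\Gamma+s_c)+(1-w)\,S(u_0)-w\ln w-(1-w)\ln(1-w)+o(1) \tag{13}$$

*in mean square as $\Gamma\to\infty$.* The shape of the chaotic domain does not enter $s_c$, and the roll term stays bounded by Eq. (12).

The proof uses the standard asymptotic normality of Fourier coefficients [12]. Scale $\Psi$ to unit variance and put

$$E_\Gamma(v)=\Gamma^{-2}\sum_k\varphi(\Gamma\hat v)=\|v\|^2\,[\,S(v)-2\ln\Gamma-\ln\|v\|^2\,].$$

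For small $\kappa$ we have $|\nabla\varphi(z)|\le C(|z|^{1-\kappa}+|z|^{1+\kappa})$ for all $z$. The Cauchy-Schwarz inequality then gives

$$|E_\Gamma(v)-E_\Gamma(v')|\le C(1+Z)^2\|v-v'\| \tag{14}$$

whenever $v$ and $v'$ obey Eq. (10) with $r=2$.

For a fixed smooth cutoff $\chi$, let $X_k=\Gamma\,\widehat{\chi\psi}(k)$. Its cumulants of order $m\ge3$ are $O(\Gamma^{2-m})$, and

$$\langle X_kX_{k'}^*\rangle=\Phi(k/\Gamma)\,\widehat{\chi^2}(k-k')+o(1).$$

For almost every pair of limits $k/\Gamma\to q$ and $k'/\Gamma\to q'$, the two coefficients therefore tend, with all moments, to independent circular Gaussians. In particular $|X_k|^2$ becomes exponentially distributed with mean $\|\chi\|^2\Phi(q)$. By dominated convergence, the part of $E_\Gamma(\chi\psi)$ with $|k|\le R\Gamma$ has a convergent mean and vanishing variance. The remaining modes are controlled by Eq. (14), since their power is $O(R^{-\alpha})$.

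Using $\int_0^\infty te^{-t}\ln t\,dt=1-\gamma_E$, we conclude that $E_\Gamma(\chi\psi)\to\|\chi\|^2(s_c-\ln\|\chi\|^2)$ in probability. In the same way $\|\chi\psi\|\to\|\chi\|$. At fixed $j$, the approximation $v_j$ to $u_2$ equals $\chi\psi$ for one of finitely many cutoffs. Letting $\Gamma\to\infty$ and then $j\to\infty$ in Eq. (14) shows that $w[S(u_2)-2\ln\Gamma-s_c]\to0$ in probability. Equation (12) upgrades this to convergence in mean square, and Eq. (4) gives Eq. (13).

For an isotropic ring spectrum of fixed radial shape and width $1/\xi_2$, as assumed in Ref. [6], the integral gives $s_c=-\ln\xi_2+\overline{\ln q}+\text{const}$, where the bar is a spectral average. The entropy of the SDC branch is thus logarithmic in the correlation length. This replaces the empirical power laws.

We turn to the fluctuations. With $\sigma$ denoting the standard deviation, Eq. (5) and the triangle inequality give

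$$\langle S\rangle=\langle D\rangle\ln\Gamma+O(1),\qquad\sigma(S)=\sigma(D)\ln\Gamma+O(1). \tag{15}$$

Every short-range correlated state has $D=2$, so a drop in the mean does not by itself reveal the order of the transition. However, $\sigma(S)$ grows as $\ln\Gamma$ precisely when $D$ fails to self-average. In equilibrium such a failure marks a first-order transition [13].

Since $0\le D\le2$, we have $(\langle D\rangle-1)^2+\sigma(D)^2\le1$. A plot of $\sigma(S)/\ln\Gamma$ against $\langle S\rangle/\ln\Gamma$ must therefore lie under a unit semicircle, up to $O(1/\ln\Gamma)$. The semicircle is reached only by switching between $D=0$ and $D=2$. If instead fronts between ISR and SDC make $w$ uniformly distributed, then $\sigma(S)\simeq\ln\Gamma/\sqrt3$.

Cakmur *et al.* attributed the small fluctuations deep in SDC to many independent subsystems. This can be made quantitative without any decomposition into components. Let $u$ be a function of $n\le\Gamma^2$ independent random variables, and let it always satisfy Eq. (2) and $\|u\|\ge1/K$. Suppose that changing the $i$th variable alters $u(x)$ by at most $\rho_i(x)$, where $\int\rho_i\le K/n$ and $\sum_i\rho_i\le K$. *Then*

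$$\sigma(S)\le C\ln\Gamma/\sqrt n . \tag{16}$$

To prove this, let $\Delta$ be the change in $u$ when the $i$th variable is resampled. Both $\|\Delta\|^2$ and the change in $\|u\|^2$ are $O(1/n)$. The second derivatives of $\varphi$ are bounded by $C(1+|\ln|z||)$. Along a segment from $z$ to $z+z'$ in a bounded region, the mean of this bound is at most $C(1+|\ln|z'||)$. Taylor's theorem and Eq. (9), applied to $\Delta$, give

$$E(u+\Delta)-E(u)=-2\int G\Delta+O(\ln\Gamma/n),\qquad\hat G=\hat u\,(1+\ln|\hat u|^2).$$

By Eq. (9), $\|G\|$ and $|E(u)|$ are at most $C\ln\Gamma$. The change in $S$ is therefore at most $C\int|G|\rho_i+C\ln\Gamma/n$. Furthermore,

$$\sum_i\Bigl(\int|G|\rho_i\Bigr)^2\le\frac Kn\int G^2\sum_i\rho_i\le\frac{C\ln^2\Gamma}{n}.$$

The Efron-Stein inequality [14] now gives Eq. (16).

The bound is sharp. If $n$ tiles independently hold straight rolls or chaos, with equal probability and equal power, then $\sigma(D)=n^{-1/2}$. By Eq. (15), the bound is attained up to a constant as $\Gamma\to\infty$.

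A peak in $\sigma(S)$ that survives at large $\Gamma$ thus requires subsystems at least of order $L/\ln\Gamma$ across. The correlation length fitted in Ref. [4], $\xi=1.9d\,(\epsilon-0.57)^{-0.12}$, reaches $L$ only within about $5\times10^{-15}$ of its singularity, whereas the intermittent range has width $0.05$. This suggests that the observed peak comes from the large patches rather than from the growth of $\xi$.

Finally, Eq. (5) distinguishes square from circular cells. In a square, straight rolls can fill the cell apart from thin wall layers, so the entropy falls by $2\ln\Gamma+O(1)$. In a circular cell, consider a texture without grain boundaries. By this we mean that $\Theta$ is real analytic up to the wall except at finitely many points, with local branches differing by a sign and a constant. *If the rolls meet the wall at right angles, and their wavenumber on the wall is bounded above and away from zero, then $\det H$ vanishes on no open set.* Any such texture in our class has $D=2$, so its entropy differs from that of SDC only by $O(1)$.

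By analyticity it is enough to rule out $\det H\equiv0$. Rescale the cell to the unit disc, and let $\mathbf t$ and $\mathbf n$ be the tangent and outward normal of the wall. There $\nabla\Theta=q\mathbf t$, and differentiation along the wall gives

$$H\mathbf t=q'\mathbf t-q\mathbf n\ne0 . \tag{17}$$

If $\det H\equiv0$, the kernel of $H$ is spanned by $q\mathbf t+q'\mathbf n$. This direction is not radial, since $q\neq0$. It is not tangential either, by Eq. (17).

Near the wall $\Theta_2=g(\Theta_1)$ in suitable axes, so the level curves of $\nabla\Theta$ have constant slope $-g'(\Theta_1)$. They are the straight rulings of a developable surface [15]. By analyticity, $\nabla\Theta$ stays constant along each such chord until it meets an exceptional point or a regular point of the wall. In the latter case the wall tangents at its two ends would be parallel, making it a diameter. This has been excluded, so every chord ends at an exceptional point.

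Some exceptional point $P$ is therefore reached from infinitely many points of a compact regular arc. The analytic function $H(x)(x-P)$ then vanishes on the whole arc. It also vanishes on the open set swept out by the chords from this arc, and hence everywhere. On the wall, Eq. (17) now gives

$$-q'\,P\cdot\mathbf t=q\,(1-P\cdot\mathbf n).$$

For $P=0$ this forces $q=0$. For $P\ne0$, the ratio $q'/q$ has a simple pole at the wall point farthest from $P$, so $\ln|q|$ is unbounded. Both alternatives contradict the bounds on the wavenumber, which proves the claim.

An example is the two-focus texture $\Theta=(r_1-r_2)/(r_1+r_2)$, where $r_1$ and $r_2$ are the distances to the ends of a diameter [16]. Grain boundaries can lower $D$, but by Eq. (17) any analytic grain that meets the curved wall at right angles has rank at least one.

For patterns built from slowly varying rolls and short-range correlated chaos, we have turned the resemblance between the SDC–ISR transition and a finite-size equilibrium transition into explicit scaling laws. The pattern entropy obeys an ideal mixing rule, its coefficient of $\ln\Gamma$ is an order parameter, and its fluctuations separate macroscopic coexistence from many independent subsystems. The same laws show why its drop depends on the shape of the cell. They do not locate the transition, nor do they decide whether coexistence persists in convection as $\Gamma\to\infty$. Measurements of $\langle S\rangle$ and $\sigma(S)$ in square cells of several sizes, compared with Eqs. (13), (15), and (16), would test whether it does.

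---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] E. Bodenschatz, W. Pesch, and G. Ahlers, Annu. Rev. Fluid Mech. **32**, 709 (2000).

[3] S. W. Morris, E. Bodenschatz, D. S. Cannell, and G. Ahlers, Phys. Rev. Lett. **71**, 2026 (1993); Physica D **97**, 164 (1996).

[4] R. V. Cakmur, D. A. Egolf, B. B. Plapp, and E. Bodenschatz, arXiv:patt-sol/9702003; Phys. Rev. Lett. **79**, 1853 (1997).

[5] M. Neufeld and R. Friedrich, Int. J. Bifurcation Chaos **4**, 1155 (1994); H.-W. Xi and J. D. Gunton, Phys. Rev. E **52**, 4963 (1995).

[6] X.-J. Li, H.-W. Xi, and J. D. Gunton, Phys. Rev. E **57**, 1705 (1998); arXiv:patt-sol/9708002.

[7] K. E. Daniels, O. Brausch, W. Pesch, and E. Bodenschatz, J. Fluid Mech. **597**, 261 (2008).

[8] A. Rényi, Acta Math. Acad. Sci. Hungar. **10**, 193 (1959). That work treats a fixed distribution at increasing resolution. Here the distribution changes with $\Gamma$, and amplitudes rather than probabilities are added.

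[9] V. Lebedev, arXiv:1201.0403, and references therein. Power laws like those in Eq. (11) are classical for smooth phases. We derive them because we need their uniformity near $\Sigma$.

[10] M. C. Cross and A. C. Newell, Physica D **10**, 299 (1984).

[11] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, §1.2. If $|\phi''|\ge\mu>0$ on an interval containing the support of $b$, then $|\int be^{i\phi}|\le C\mu^{-1/2}(\sup|b|+\int|b'|)$.

[12] D. R. Brillinger, *Time Series: Data Analysis and Theory* (Holt, Rinehart and Winston, 1975), Chap. 4. The constant $\gamma_E-1$ is familiar from random quantum states; see W. K. Wootters, Found. Phys. **20**, 1365 (1990).

[13] K. Binder and D. P. Landau, Phys. Rev. B **30**, 1477 (1984).

[14] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986). The variance of a function of independent variables is at most half the sum of the mean squared changes caused by resampling each variable in turn.

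[15] P. Hartman and L. Nirenberg, Amer. J. Math. **81**, 901 (1959).

[16] The rolls are circles of Apollonius, orthogonal to the wall, and $|\nabla\Theta|=4/(r_1+r_2)^2$ lies between $1/2$ and $1$. The phase is semialgebraic. With the zero set of $\det H$ included in $\Sigma$, the required power-law bounds follow from the Łojasiewicz inequality; see J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), §2.6.
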